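\documentclass[reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}

\title[Follow-the-leader scheme with space dependent flux: a short proof]{A short proof of the convergence of the follow-the-leader scheme with space dependent flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Di Francesco and Stivaletta on the convergence of follow-the-leader particles to the entropy solution of $\rho_t+(\rho v(\rho)\phi(x))_x=0$. One sign property of the particle velocities yields the maximum principle, the $BV$ estimate and the entropy inequality. The argument does not distinguish cases according to the sign of $\phi$, and it needs no regularisation, no Wasserstein distance and no Aubin--Lions lemma. It shows that the whole sequence of approximate densities converges in $C([0,T];L^1(\R))$.
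\end{abstract}

\maketitle

\section{Introduction}

\subsection{Densities and particles in traffic flow}

The density $\rho$ of vehicles on a road whose conditions vary from place to place can be modelled by the conservation law
\begin{equation}\label{eq:pde}
\rho_t+\bigl(f(\rho)\phi(x)\bigr)_x=0,\qquad f(\rho):=\rho v(\rho),
\end{equation}
where the non-increasing function $v$ accounts for congestion and $\phi$ is a given drift. For $\phi\equiv1$ this is the model of Lighthill, Whitham and Richards \cite{LW,Ri}. Its microscopic counterpart is the \emph{follow-the-leader} system. There, $n+1$ particles split the mass into $n$ equal parts, and a particle at $x$ has velocity $v(R)\phi(x)$, where $R$ is the density in the gap towards which it is heading. The problem is to show that the resulting piecewise constant density $\rho^n$ converges, as $n\to\infty$, to the entropy solution of \eqref{eq:pde} in the sense of Kru\v{z}kov \cite{Kr}.

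\subsection{Earlier work on the many particle limit}

For $\phi\equiv1$ the convergence is due to Di Francesco and Rosini \cite{DR}. Shorter proofs appear in \cite{DFR} and, away from vacuum, in \cite{HR}. Still for $\phi\equiv 1$, \O rke \cite{Or} and Di Francesco \cite{DF} treat non-monotone $v$ with a modified scheme.

The space dependent case was settled by Di Francesco and Stivaletta \cite{DS} for four sign patterns of $\phi$, each with its own scheme. Their $BV$ estimate uses a smoothed absolute value, second order Taylor expansions of $\phi$ and a long list of subcases. Compactness in time comes from a Wasserstein estimate and the generalised Aubin--Lions lemma of \cite{RoSa}. The entropy inequality is then checked scheme by scheme.

Fagioli and Tse \cite{FT} and Radici and Stra \cite{RS} introduced a single scheme for drifts of arbitrary sign, and they also allow nonlocal interactions. The proof in \cite{RS} estimates second differences of the drift along the particles and again uses \cite{RoSa}. Marconi, Radici and Stra \cite{MRS} keep the $BV$ bound and replace the compactness step by a stability theorem for approximate entropy solutions, which gives the rate $n^{-1/2}$.

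\subsection{The present proof}

We prove the main theorem of \cite{DS} (Theorem 4.2 of the arXiv version) in full. The outline is the usual one: uniform bounds, compactness, entropy inequality. The simplification lies in the way $\phi$ is handled. At a spatial extremum, a smooth solution of \eqref{eq:pde} satisfies $\rho_t=-f(\rho)\phi'$. The particle densities $R_i$ obey a one-sided version of this identity \emph{with no error term}:
\[
\dot R_i\le -f(R_i)\phi'(\xi_i)\ \text{ at a local maximum},\qquad
\dot R_i\ge -f(R_i)\phi'(\xi_i)\ \text{ at a local minimum},
\]
where $\xi_i$ is a point of the $i$-th gap. The total variation involves only the local extrema, so it grows no faster than the variation of the sequence $f(R_i)\phi'(\xi_i)$, which is bounded by the product rule. This replaces the longest estimate of \cite{DS} by a few lines. The two inequalities come from a sign property of the velocities, Lemma \ref{lem:sign}(a), which is also the entropy condition at each particle. Finally, the $BV$ bound makes $\rho^n$ uniformly Lipschitz in time with values in $L^1$, so the theorems of Helly and Arzel\`a--Ascoli suffice for compactness.

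Several ingredients are borrowed. The unified scheme \eqref{eq:ftl} is that of \cite{FT,RS}. The sign property is a Lagrangian form of Osher's E-condition \cite{Os}, and inequalities of this kind are isolated in \cite[Lemma 2.2]{RS2}. Deducing variation bounds from such sign conditions goes back to Harten \cite{Ha}. The interpolated velocity $u^n$ and its continuity equation appear in \cite{FT,Or}. The closest work in method is \cite{Or}, which uses the sign of $\dot R_i$ at extrema and proves \eqref{eq:exact} when $\phi\equiv1$; see also \cite{DF}. Our contribution is the comparison with $f(R_i)\phi'(\xi_i)$ and the short complete proof that it allows. The only result we quote from the theory of conservation laws is the uniqueness theorem of \cite{KR}, which \cite{DS} quotes as well.

Section \ref{sec:statement} sets up the scheme and proves the maximum principle. Section \ref{sec:bv} contains the estimates leading to compactness. The main result, Theorem \ref{thm:main}, is stated and proved in Section \ref{sec:main}.

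\section{Setting of the problem and maximum principle}\label{sec:statement}

We study \eqref{eq:pde} for $x\in\R$ and $t>0$, with $\rho(\cdot,0)=\overline\rho$. The following assumptions of \cite{DS} are in force throughout.
\begin{itemize}
\item[(V)] $v:[0,\infty)\to[0,\infty)$ is Lipschitz and non-increasing.
\item[(I)] $\overline\rho\in L^\infty(\R)\cap BV(\R)$ is non-negative, with compact support and unit mass.
\item[(P)] $\phi\in W^{2,\infty}(\R)$.
\end{itemize}
We write $\overline R:=\|\overline\rho\|_\infty$, $L:=v(0)\|\phi\|_\infty$, $L':=v(0)\|\phi'\|_\infty$ and $\phi^\pm:=\max\{\pm\phi,0\}$, and we set $\sign 0:=0$.

Let $[\overline x_{\min},\overline x_{\max}]$ be the convex hull of the support of $\overline\rho$. Given $n\ge1$, choose points $\overline x_{\min}=\overline x_0<\dots<\overline x_n=\overline x_{\max}$ such that $\overline\rho$ has mass $1/n$ on each $[\overline x_i,\overline x_{i+1}]$. (In \cite{DS} the leftmost such points are taken.) For particles $x_0<\dots<x_n$ define cells and densities by
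\[
I_i:=(x_i,x_{i+1}),\qquad R_i:=\frac{1}{n(x_{i+1}-x_i)}\qquad(0\le i\le n-1),
\]
and add the empty cells $I_{-1}:=(-\infty,x_0)$ and $I_n:=(x_n,\infty)$, with $R_{-1}=R_n:=0$. The scheme is
\begin{equation}\label{eq:ftl}
\dot x_j=v(R_j)\,\phi^+(x_j)-v(R_{j-1})\,\phi^-(x_j),\qquad x_j(0)=\overline x_j\qquad(0\le j\le n),
\end{equation}
and the approximate density is
\begin{equation}\label{eq:rhon}
\rho^n(x,t):=R_i(t)\qquad\text{for }x\in I_i(t),\quad -1\le i\le n.
\end{equation}
The right-hand side of \eqref{eq:ftl} is locally Lipschitz on the open set $\{x_0<\dots<x_n\}$. Hence there is a unique maximal $C^1$ solution, and it satisfies $|\dot x_j|\le L$.

In \cite{DS} each particle is declared at the outset to be either \emph{forward}, with $\dot x_j=v(R_j)\phi(x_j)$, or \emph{backward}, with $\dot x_j=v(R_{j-1})\phi(x_j)$. The four cases considered there are:
\begin{itemize}
\item[(P1)] $\phi\ge0$, and all particles are forward;
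\item[(P2)] $\phi\le0$, and all particles are backward;
\item[(P3)] $x\phi(x)\ge0$ for all $x$, and the backward particles are those with $\overline x_j\le0$;
\item[(P4)] $x\phi(x)\le0$ for all $x$, and the forward particles are those with $\overline x_j\le0$.
\end{itemize}

\begin{lem}\label{lem:four}
In each of the cases \textup{(P1)--(P4)}, the scheme of \cite{DS} has the same solution as \eqref{eq:ftl}.
\end{lem}

\begin{proof}
In every case $\phi(\overline x_j)\ge0$ for forward particles and $\phi(\overline x_j)\le0$ for backward ones; note that $\phi(0)=0$ in (P3) and (P4). Along a solution of either system we have $|\frac{d}{dt}\phi(x_j)|\le L'|\phi(x_j)|$. By Gronwall's lemma, $\phi(x_j)$ vanishes for all times or for none, so it keeps its initial sign. The two right-hand sides therefore agree along the solution.
\end{proof}

From now on we work with \eqref{eq:ftl} and assume nothing about the sign of $\phi$. At each time, the mean value theorem provides points $\xi_i\in I_i$ with $\phi(x_{i+1})-\phi(x_i)=\phi'(\xi_i)(x_{i+1}-x_i)$ for $0\le i\le n-1$. We put $\xi_{-1}:=x_0$, $\xi_n:=x_n$ and
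\[
g_i:=f(R_i)\,\phi'(\xi_i)\qquad(-1\le i\le n),
\]
so that $g_{-1}=g_n=0$.

\begin{lem}[Sign property]\label{lem:sign}
Let $k\ge0$, $0\le j\le n$ and $0\le i\le n-1$.
\begin{itemize}
\item[(a)] If $R_{j-1}\le k\le R_j$, then $\dot x_j\le v(k)\phi(x_j)$. If $R_{j-1}\ge k\ge R_j$, then $\dot x_j\ge v(k)\phi(x_j)$.
\item[(b)] If $R_i\ge\max\{R_{i-1},R_{i+1}\}$, then $\dot R_i\le -g_i$. If $R_i\le\min\{R_{i-1},R_{i+1}\}$, then $\dot R_i\ge -g_i$.
\end{itemize}
\end{lem}

\begin{proof}
Since $v$ is non-increasing, (a) can be read off from the identity
\begin{equation}\label{eq:key}
\dot x_j-v(k)\phi(x_j)=\bigl(v(R_j)-v(k)\bigr)\phi^+(x_j)+\bigl(v(k)-v(R_{j-1})\bigr)\phi^-(x_j).
\end{equation}
If $R_i\ge\max\{R_{i-1},R_{i+1}\}$, then (a) with $k=R_i$ gives $\dot x_i\le v(R_i)\phi(x_i)$ and $\dot x_{i+1}\ge v(R_i)\phi(x_{i+1})$. Hence
\[
\dot R_i=-R_i\,\frac{\dot x_{i+1}-\dot x_i}{x_{i+1}-x_i}\le -R_iv(R_i)\,\frac{\phi(x_{i+1})-\phi(x_i)}{x_{i+1}-x_i}=-g_i .
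\]
If $R_i\le\min\{R_{i-1},R_{i+1}\}$, these three inequalities are reversed.
\end{proof}

We shall differentiate maxima and absolute values of $C^1$ functions of time. Such functions are locally Lipschitz, so it is enough to estimate their derivatives where these exist. There we use the following rule, which holds because $F-G$ has a minimum at $t$.
\begin{itemize}
\item[(D)] If $F\ge G$ near $t$, $F(t)=G(t)$, and both are differentiable at $t$, then $F'(t)=G'(t)$.
\end{itemize}

\begin{prop}[Maximum principle]\label{prop:max}
The solution of \eqref{eq:ftl} exists for all $t\ge0$, and $\rho^n(\cdot,t)\le\overline R\,e^{L't}$.
\end{prop}

\begin{proof}
Let $m:=\max_iR_i$. Each $R_i(0)$ is an average of $\overline\rho$, so $m(0)\le\overline R$. For a.e.\ $t$, pick $i$ with $R_i(t)=m(t)$. By (D) and Lemma \ref{lem:sign}(b),
\begin{equation}\label{eq:m}
m'=\dot R_i\le-g_i\le\|\phi'\|_\infty f(m)\le L'm .
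\end{equation}
Thus $m(t)\le\overline Re^{L't}$ as long as the solution exists. In finite time the particles can then neither collide nor, since $|\dot x_j|\le L$, escape to infinity. So the solution is global.
\end{proof}

\begin{rem}
In case (P4), \cite{DS} also assumes that $v$ vanishes on $[R_{\max},\infty)$ for some $R_{\max}\ge\overline R$. Under that assumption \eqref{eq:m} gives $\rho^n\le R_{\max}$, but we shall not need it. The examples of concentration that motivate it in \cite{DS} violate (V) or (P).
\end{rem}

\section{BV bound, continuity in time and compactness}\label{sec:bv}

Fix $T>0$. From now on $t\in[0,T]$, and $C$ denotes constants that depend only on $v$, $\phi$, $\overline\rho$ and $T$. We already know that $0\le\rho^n\le M:=\overline Re^{L'T}$ and that all particles stay in $J:=[\overline x_{\min}-LT,\overline x_{\max}+LT]$.

\begin{prop}[$BV$ bound]\label{prop:bv}
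$\TV[\rho^n(\cdot,t)]\le C$.
\end{prop}

\begin{proof}
Let $B:=\TV[\rho^n]=\sum_{j=0}^n|R_j-R_{j-1}|$. The function $\rho^n(\cdot,0)$ is obtained from $\overline\rho$ by averaging over intervals, which does not increase the variation. So $B(0)\le\TV[\overline\rho]$.

Let $t$ be a time at which $B$ is differentiable. Choose $s_j\in\{-1,1\}$ such that $s_j(R_j-R_{j-1})=|R_j-R_{j-1}|$ at that time. By (D),
\[
B'=\sum_{j=0}^ns_j(\dot R_j-\dot R_{j-1})=\sum_{i=0}^{n-1}(s_i-s_{i+1})\dot R_i .
\]
If $s_i>s_{i+1}$ then $R_i\ge\max\{R_{i-1},R_{i+1}\}$, and if $s_i<s_{i+1}$ then $R_i\le\min\{R_{i-1},R_{i+1}\}$. We may therefore apply Lemma \ref{lem:sign}(b) to every non-zero term, and then undo the summation by parts:
\[
B'\le-\sum_{i=0}^{n-1}(s_i-s_{i+1})g_i=-\sum_{j=0}^ns_j(g_j-g_{j-1})\le\sum_{j=0}^n|g_j-g_{j-1}| .
\]
The functions $f$ on $[0,M]$ and $\phi'$ on $\R$ are bounded and Lipschitz, so
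\[
|g_j-g_{j-1}|\le C|R_j-R_{j-1}|+C(\xi_j-\xi_{j-1}).
\]
Summing over $j$ gives $B'\le CB+C|J|$, and Gronwall's lemma concludes the proof.
\end{proof}

Let $u^n(\cdot,t)$ be the continuous function that equals $\dot x_j$ at each $x_j$, is affine on each bounded cell, and is constant on $I_{-1}$ and on $I_n$. Clearly $|u^n|\le L$. The point $y=(1-\theta)x_i+\theta x_{i+1}$ moves with velocity $u^n(y,t)$, and $\int_{I_i}R_i\psi\,dx=\frac1n\int_0^1\psi(y,t)\,d\theta$. Hence, for every smooth $\psi(x,t)$,
\begin{equation}\label{eq:transport}
\frac{d}{dt}\int_{I_i}R_i\,\psi\,dx=\int_{I_i}R_i\,(\psi_t+u^n\psi_x)\,dx .
\end{equation}
This holds trivially for $i=-1$ and $i=n$ as well.

\begin{prop}[Consistency and continuity in time]\label{prop:time}
For all $s,t\in[0,T]$,
\begin{align}
\bigl\|\rho^nu^n(\cdot,t)-f(\rho^n(\cdot,t))\phi\bigr\|_{L^1(\R)}&\le C/n,\label{eq:cons}\\
\|\rho^n(\cdot,t)-\rho^n(\cdot,s)\|_{L^1(\R)}&\le C|t-s|.\label{eq:lip}
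\end{align}
\end{prop}

\begin{proof}
Let $0\le i\le n-1$, $j\in\{i,i+1\}$ and $x\in I_i$. By \eqref{eq:key} with $k=R_i$, and because $v$ and $\phi$ are Lipschitz,
\[
|\dot x_j-v(R_i)\phi(x)|\le\omega_i:=C\bigl(|R_i-R_{i-1}|+|R_{i+1}-R_i|+|I_i|\bigr).
\]
Proposition \ref{prop:bv} gives $\sum_i\omega_i\le C$. On $I_i$ the function $u^n$ lies between $\dot x_i$ and $\dot x_{i+1}$, so $|u^n-v(R_i)\phi|\le\omega_i$ there. Each bounded cell has mass $1/n$, and \eqref{eq:cons} follows.

We also get $\TV[u^n]=\sum_i|\dot x_{i+1}-\dot x_i|\le2\sum_i\omega_i$, and so $\TV[\rho^nu^n]\le L\TV[\rho^n]+M\TV[u^n]\le C$. For $\psi\in C_c^\infty(\R)$, summing \eqref{eq:transport} over $i$ now yields
\[
\Bigl|\frac{d}{dt}\int_\R\rho^n\psi\,dx\Bigr|=\Bigl|\int_\R\rho^nu^n\psi'\,dx\Bigr|\le C\|\psi\|_\infty .
\]
Integrate from $s$ to $t$ and take the supremum over $\|\psi\|_\infty\le1$ to obtain \eqref{eq:lip}.
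\end{proof}

\begin{prop}[Compactness]\label{prop:compact}
Every subsequence of $(\rho^n)$ has a further subsequence that converges in $C([0,T];L^1(\R))$ and a.e.\ in $\R\times(0,T)$. The limit $\rho$ is non-negative, belongs to $L^\infty((0,T);BV(\R))$, and satisfies $\rho(\cdot,0)=\overline\rho$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:bv} and Helly's theorem, the functions $\rho^n(\cdot,t)$, which are supported in $J$, lie in a fixed compact subset of $L^1(\R)$. By \eqref{eq:lip} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];L^1(\R))$, and a further one converges a.e. The $BV$ bound passes to the limit by lower semicontinuity. The primitives of $\rho^n(\cdot,0)$ and $\overline\rho$ that vanish at $-\infty$ are non-decreasing, take values in $[0,1]$, and both equal $i/n$ at $\overline x_i$. So they differ by at most $1/n$, which shows that $\rho(\cdot,0)=\overline\rho$.
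\end{proof}

\section{Proof of the main result}\label{sec:main}

We use the notion of solution of \cite{DS}, on the time interval $(0,T)$.

\begin{definition}\label{def:entropy}
A non-negative $\rho\in L^\infty((0,T);BV(\R))$ is an \emph{entropy solution} of \eqref{eq:pde} with datum $\overline\rho$ if $\rho(\cdot,t)\to\overline\rho$ in $L^1(\R)$ as $t\searrow0$ and
\[
E_k(\rho,\psi):=\int_0^T\!\!\int_\R\Bigl[|\rho-k|\psi_t+\sign(\rho-k)\Bigl(\bigl(f(\rho)-f(k)\bigr)\phi\,\psi_x-f(k)\phi'\psi\Bigr)\Bigr]dx\,dt\ge0
\]
for all $k\ge0$ and all non-negative $\psi\in C_c^\infty(\R\times(0,T))$.
\end{definition}

\begin{thm}[Karlsen and Risebro {\cite[Theorem 1.2]{KR}}]\label{thm:KR}
Let $f$ be locally Lipschitz with $f(0)=0$, let $\phi\in W^{1,\infty}(\R)$, and let $\overline\rho\in L^1(\R)\cap L^\infty(\R)\cap BV(\R)$. Then \eqref{eq:pde} has at most one entropy solution in $L^\infty((0,T);BV(\R))$ with datum $\overline\rho$.
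\end{thm}

The definition in \cite{KR} also asks for the inequality with $k<0$ and for continuity in time. Both follow from Definition \ref{def:entropy}. Indeed, the choices $k=0$ and $k>\|\rho\|_\infty$ show that $\rho$ solves \eqref{eq:pde} in distributions. This gives the inequality for $k<0$, with $f$ extended by zero. Since $f(\rho)\phi\in L^\infty((0,T);BV(\R))$, it also makes $\rho$ Lipschitz in time with values in $L^1(\R)$.

\begin{thm}\label{thm:main}
Assume \textup{(V)}, \textup{(I)} and \textup{(P)}, and let $T>0$. Then \eqref{eq:pde} has a unique entropy solution $\rho$ with datum $\overline\rho$, and the densities $\rho^n$ defined by \eqref{eq:ftl} and \eqref{eq:rhon} converge to $\rho$ in $C([0,T];L^1(\R))$. In particular they converge in $L^1(\R\times[0,T])$ and, along a subsequence, almost everywhere. The same holds for the scheme of \cite{DS} in each of the cases \textup{(P1)--(P4)}.
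\end{thm}

\begin{proof}
Fix a non-negative $\psi\in C_c^\infty(\R\times(0,T))$.

\smallskip
\emph{Step 1: an entropy inequality for $\rho^n$.} Let $k\ge0$. Set
\[
\sigma_i:=\sign(R_i-k)\quad(-1\le i\le n),\qquad h_j:=\bigl(\dot x_j-v(k)\phi(x_j)\bigr)\psi(x_j,t)\quad(0\le j\le n),
\]
and $h_{-1}=h_{n+1}:=0$. For $-1\le i\le n$, Leibniz's rule and $f(k)=kv(k)$ give
\[
\frac{d}{dt}\int_{I_i}k\psi\,dx=\int_{I_i}\bigl[k\psi_t+f(k)(\phi\psi)_x\bigr]dx+k(h_{i+1}-h_i).
\]
Subtracting this from \eqref{eq:transport}, we find that the $C^1$ function $F_i:=\int_{I_i}(R_i-k)\psi\,dx$ satisfies
\[
F_i'=\int_{I_i}\bigl[(R_i-k)\psi_t+R_iu^n\psi_x-f(k)(\phi\psi)_x\bigr]dx-k(h_{i+1}-h_i).
\]
Since $\psi\ge0$, we have $\int_{I_i}|R_i-k|\psi\,dx=|F_i|=\sigma_iF_i$. Rule (D), with $G=\sigma_i(t)F_i$, gives $|F_i|'=\sigma_iF_i'$ for a.e.\ $t$. Summing over $i$,
\[
\frac{d}{dt}\int_\R|\rho^n-k|\psi\,dx=\int_\R\Bigl[|\rho^n-k|\psi_t+\sign(\rho^n-k)\bigl(\rho^nu^n\psi_x-f(k)(\phi\psi)_x\bigr)\Bigr]dx+k\sum_{j=0}^n(\sigma_j-\sigma_{j-1})h_j .
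\]
If $\sigma_j>\sigma_{j-1}$ then $R_{j-1}\le k\le R_j$, and if $\sigma_j<\sigma_{j-1}$ then $R_{j-1}\ge k\ge R_j$. By Lemma \ref{lem:sign}(a), every term of the last sum is therefore non-positive. Integrating over $(0,T)$, we obtain
\begin{equation}\label{eq:exact}
\int_0^T\!\!\int_\R\Bigl[|\rho^n-k|\psi_t+\sign(\rho^n-k)\bigl(\rho^nu^n\psi_x-f(k)(\phi\psi)_x\bigr)\Bigr]dx\,dt\ge0 .
\end{equation}
With $f(\rho^n)\phi$ in place of $\rho^nu^n$, the left-hand side would be $E_k(\rho^n,\psi)$. So \eqref{eq:cons} yields
\begin{equation}\label{eq:approx}
E_k(\rho^n,\psi)\ge-C\|\psi_x\|_\infty/n .
\end{equation}

\smallskip
\emph{Step 2: passage to the limit.} Let $\rho$ be a limit given by Proposition \ref{prop:compact}. For all but countably many $k>0$ the set $\{\rho=k\}$ is negligible. For these $k$ we have $\sign(\rho^n-k)\to\sign(\rho-k)$ a.e.\ along the subsequence, so \eqref{eq:approx} and dominated convergence give $E_k(\rho,\psi)\ge0$.

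Given any $k>0$, let $k'\nearrow k$ and $k''\searrow k$ through such values. Then $\sign(\rho-k')$ and $\sign(\rho-k'')$ converge pointwise, and the mean of their limits is $\sign(\rho-k)$. Hence
\[
E_k(\rho,\psi)=\lim\tfrac12\bigl(E_{k'}(\rho,\psi)+E_{k''}(\rho,\psi)\bigr)\ge0 .
\]
Since $f(0)=0$, we also have $E_0(\rho,\psi)=\lim_{k\searrow0}E_k(\rho,\psi)\ge0$.

\smallskip
\emph{Step 3: conclusion.} By Step 2 and Proposition \ref{prop:compact}, every subsequence of $(\rho^n)$ has a further subsequence that converges in $C([0,T];L^1(\R))$, and a.e., to an entropy solution with datum $\overline\rho$. By Theorem \ref{thm:KR} there is only one such solution, so the whole sequence converges to it in $C([0,T];L^1(\R))$. The last assertion follows from Lemma \ref{lem:four}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DF}
M.~Di~Francesco.
\newblock The follow-the-leader scheme with non-monotone velocity.
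\newblock Preprint, arXiv:2607.28195, 2026.

\bibitem{DFR}
M.~Di~Francesco, S.~Fagioli, and M.~D. Rosini.
\newblock Deterministic particle approximation of scalar conservation laws.
\newblock {\em Boll. Unione Mat. Ital.}, 10(3):487--501, 2017.

\bibitem{DR}
M.~Di~Francesco and M.~D. Rosini.
\newblock Rigorous derivation of nonlinear scalar conservation laws from follow-the-leader type models via many particle limit.
\newblock {\em Arch. Ration. Mech. Anal.}, 217(3):831--871, 2015.

\bibitem{DS}
M.~Di~Francesco and G.~Stivaletta.
\newblock Convergence of the follow-the-leader scheme for scalar conservation laws with space dependent flux.
\newblock {\em Discrete Contin. Dyn. Syst.}, 40(1):233--266, 2020. arXiv:1901.03618.

\bibitem{FT}
S.~Fagioli and O.~Tse.
\newblock On gradient flow and entropy solutions for nonlocal transport equations with nonlinear mobility.
\newblock {\em Nonlinear Anal.}, 221:112904, 2022. arXiv:2105.11389.

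\bibitem{Ha}
A.~Harten.
\newblock High resolution schemes for hyperbolic conservation laws.
\newblock {\em J. Comput. Phys.}, 49(3):357--393, 1983.

\bibitem{HR}
H.~Holden and N.~H. Risebro.
\newblock The continuum limit of follow-the-leader models: a short proof.
\newblock {\em Discrete Contin. Dyn. Syst.}, 38(2):715--722, 2018.

\bibitem{KR}
K.~H. Karlsen and N.~H. Risebro.
\newblock On the uniqueness and stability of entropy solutions of nonlinear degenerate parabolic equations with rough coefficients.
\newblock {\em Discrete Contin. Dyn. Syst.}, 9(5):1081--1104, 2003.

\bibitem{Kr}
S.~N. Kru\v{z}kov.
\newblock First order quasilinear equations in several independent variables.
\newblock {\em Math. USSR-Sb.}, 10(2):217--243, 1970.

\bibitem{LW}
M.~J. Lighthill and G.~B. Whitham.
\newblock On kinematic waves. II. A theory of traffic flow on long crowded roads.
\newblock {\em Proc. Roy. Soc. London Ser. A}, 229:317--345, 1955.

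\bibitem{MRS}
E.~Marconi, E.~Radici, and F.~Stra.
\newblock Stability of quasi-entropy solutions of non-local scalar conservation laws.
\newblock arXiv:2211.02450, 2022.

\bibitem{Or}
M.~C. {\O}rke.
\newblock Convergence rate for a semidiscrete approximation of scalar conservation laws.
\newblock {\em ESAIM Math. Model. Numer. Anal.}, 60:761--784, 2026. arXiv:2504.10951.

\bibitem{Os}
S.~Osher.
\newblock Riemann solvers, the entropy condition, and difference approximations.
\newblock {\em SIAM J. Numer. Anal.}, 21(2):217--235, 1984.

\bibitem{RS}
E.~Radici and F.~Stra.
\newblock Entropy solutions of mildly singular nonlocal scalar conservation laws with congestion via deterministic particle methods.
\newblock {\em SIAM J. Math. Anal.}, 55(3):2001--2041, 2023. arXiv:2107.10760.

\bibitem{RS2}
E.~Radici and F.~Stra.
\newblock Deterministic particle method for nonlinear nonlocal scalar balance equations.
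\newblock arXiv:2411.07148, 2024.

\bibitem{Ri}
P.~I. Richards.
\newblock Shock waves on the highway.
\newblock {\em Oper. Res.}, 4(1):42--51, 1956.

\bibitem{RoSa}
R.~Rossi and G.~Savar\'e.
\newblock Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces.
\newblock {\em Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2(2):395--431, 2003.

\end{thebibliography}

\end{document}
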